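\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\CM}{{}^{\cC}\!\cM}
\newcommand{\DM}{{}^{\cD}\!\cM}
\newcommand{\HM}{{}^{H}\!\cM}
\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\su}[1]{^{[#1]}}
\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

\title{Monoidal equivalences and torsors}
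\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monoidal equivalences between categories of comodules of bialgebroids over
non-commutative base algebras are classified. Every such equivalence defined on
the comodules of a $\times_A$-Hopf algebra is shown to be induced by an $A$-$B$
torsor, without flatness assumptions. The bi-Galois objects which induce
equivalences are characterised by two descent conditions. For flat Hopf
algebroids these conditions reduce to faithful flatness, which proves a
conjecture of Han and Schauenburg. For $\times_A$-Hopf algebras they do not: we
construct an equivalence whose torsor is not flat as a right $B$-module, and a
faithfully flat torsor whose two comodule categories are not monoidally
equivalent.
\end{abstract}
\maketitle

\section{Introduction}

Different Hopf algebras can have the same monoidal category of comodules, and
this ambiguity is governed by Galois objects. Building on work of Ulbrich
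\cite{Ulb}, Schauenburg proved that the monoidal equivalences between comodule
categories of flat Hopf algebras are the cotensor products with faithfully flat
bi-Galois objects \cite{Sch:big}. An analogue for commutative flat Hopf
algebroids is due to El Kaoutit and Kowalzig \cite{EK}. Over non-commutative
base algebras $A$ and $B$, following the case $A=k$ in \cite{Sch:Bianc}, the
part of bi-Galois objects is played by the $A$-$B$ torsors of Hobst
\cite{Hobst}. A torsor $T$ is called faithfully flat if it is so as a right
$A$-module and as a left $B$-module. It then determines a right
$\times_A$-Hopf algebra $\cC$ and a left $\times_B$-Hopf algebra $\cD$.

B\"ohm and Brzezi\'nski showed that $T\Box_\cC\,\bullet:\CM\to\DM$ is a monoidal
equivalence if $T$ is also a faithfully flat right $B$-module and certain
equalisers are pure \cite[Theorem~5.7]{BB}. They left open whether all monoidal
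equivalences come from torsors. B\"ohm and Menini obtained an equivalence of
categories without the purity condition, at the price of replacing the corings
by comonads \cite{BM}. Recently Han and Schauenburg developed a bi-Galois theory
for Hopf algebroids, by which they mean bialgebroids satisfying both one-sided
Hopf conditions \cite{HS}. They proved that faithfully flat biGalois extensions
induce monoidal equivalences, conjectured the converse, and obtained a partial
result towards it.

In this paper we determine all the equivalences, and decide to what extent
faithful flatness describes them. Section~\ref{sec.prelim} collects the facts
needed about bialgebroids, regular comodules and descent. The classification is
given in Section~\ref{sec.class}. Every monoidal equivalence $F:\CM\to\DM$ is
induced by a unique bicomodule algebra, which is an $A$-$B$ torsor if $\cC$ is a
$\times_A$-Hopf algebra. It is a bi-Galois object exactly when all left
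$\cC$-comodules are regular, as is the case if $\cC$ is moreover a flat left
$A$-module. A bi-Galois object induces an equivalence if and only if it
satisfies effective descent over $A$ and inside $\DM$ (Theorem~\ref{thm.main}).
In Section~\ref{sec.flat} these conditions are worked out for flat bialgebroids,
and the conjecture of Han and Schauenburg is proven (Theorem~\ref{thm.HS}).
Section~\ref{sec.hopf} shows that, with one Hopf condition only, the second
descent condition cannot be replaced by faithful flatness over $B$, even if
$A=k$ is a field. Right faithful flatness is not necessary, so the literal
converse of \cite[Theorem~5.7]{BB} is false (Theorem~\ref{thm.ex1}). Left
faithful flatness is not sufficient (Theorem~\ref{thm.ex2}). The second example
also shows that Schneider's theorem on faithfully flat Hopf-Galois extensions
needs a bijective antipode. The Hopf algebra used in both examples is
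constructed in an appendix. Two side questions remain open; they are stated in
Remarks~\ref{rem.earlier} and~\ref{rem.ii}.

\section{Preliminaries. Bialgebroids, regular comodules, descent}
\label{sec.prelim}

Algebras are over a commutative ring $k$, functors are $k$-linear, and monoidal
means strong monoidal. Our conventions are those of \cite[Section~2]{BB}. The
letter $\cC$ stands for a right $A$-bialgebroid and $\cD$ for a left
$B$-bialgebroid. Their source and target maps are denoted by $s$ and $t$. Unless
stated otherwise, flatness of $\cC$ and $\cD$ refers to the bimodule structures
of the underlying corings,
$$
aca'=cs(a')t(a),\qquad bdb'=s(b)t(b')d .
$$
Left coactions are written $\lambda_M(m)=m\su{-1}\ot m\su0$. Colimits of
comodules are computed in modules. So are kernels of left comodules, if the
coring is flat as a right module.

A left $\cC$-comodule $M$ is an $A$-bimodule in a canonical way, and a left
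$\cD$-comodule $N$ is a $B$-bimodule. Colinear maps are bilinear, and
\begin{equation}\label{eq.tak}
\begin{split}
s(a)m\su{-1}\ot m\su0&=m\su{-1}\ot m\su0a,\\
n\su{-1}t(b)\ot n\su0&=n\su{-1}\ot n\su0b .
\end{split}
\end{equation}
The category $\DM$ is monoidal for $\ot_B$. The category $\CM$ is monoidal for
$M\odot M':=M\ot_{A^{op}}M'$. In $M\odot M'$ one has $am\ot m'=m\ot m'a$, the
left $A$-action comes from $M'$, and the coaction is
$m\su{-1}m'^{[-1]}\ot(m\su0\ot m'^{[0]})$. The opposite algebra $\cD^{op}$ is a
right $B$-bialgebroid with the same underlying coring, and ${}^{\cD^{op}}\!\cM$
is $\DM$ with the reversed tensor product.

The forgetful functor $\CM\to{}_A\cM$ has the right adjoint
$R=\cC\ot_A\bullet$. For any comodule $M$,
\begin{equation}\label{eq.fork}
M\xrightarrow{\ \lambda_M\ }R(M)\rightrightarrows R(\cC\ot_AM),
\end{equation}
with parallel arrows $\Delta\ot M$ and $\cC\ot\lambda_M$, is an equaliser in
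$\CM$ and a split equaliser in ${}_A\cM$. The comodule $\cC=R(A)$ is an algebra
in $\CM$ with unit $t$. Every $R(X)$ is a left module over it, by multiplication
in the first factor. The $\cC$-linear extension of $\lambda_M$ is
$$
\theta_M:\cC\odot M\to R(M),\qquad c\ot m\mapsto cm\su{-1}\ot m\su0 .
$$
By definition, $\cC$ is a \emph{$\times_A$-Hopf algebra} if $\theta_\cC$ is
bijective. As in \cite{HS}, a comodule $M$ is called \emph{regular} if
$\theta_M$ is bijective. We call $\cC$ \emph{regular} if all its left comodules
are. Thus $\cD^{op}$ is regular if, for all $N\in\DM$, the map
\begin{equation}\label{eq.phi}
\phi_N:N\ot_B\cD\to\cD\ot_BN,\qquad n\ot d\mapsto n\su{-1}d\ot n\su0,
\end{equation}
is bijective. The following observation goes back to Chemla \cite{Che}.

\begin{lemma}\label{lem.reg}
A right $\times_A$-Hopf algebra which is flat as a left $A$-module is regular.
\end{lemma}
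\begin{proof}
The maps $\theta_{R(X)}=\theta_\cC\ot_AX$ are bijective. The functor
$\cC\odot\bullet$ preserves the exactness of \eqref{eq.fork} by flatness, and
$R$ preserves it because \eqref{eq.fork} is split. Now use the naturality of
$\theta$.
\end{proof}

For an algebra $T$ in a monoidal category $\mathcal Y$, let ${}_T\mathcal Y$ be
the category of left $T$-modules in $\mathcal Y$. We say that $T$ is \emph{of
effective descent in $\mathcal Y$} if the functor
$T\ot\bullet:\mathcal Y\to{}_T\mathcal Y$ is comonadic. This functor then
reflects isomorphisms. The inverse of the comparison functor takes a coalgebra
$(Y,\delta:Y\to T\ot Y)$ to the equaliser $Y_0$ in $\mathcal Y$ of $\delta$ and
$y\mapsto1\ot y$, and the action $T\ot Y_0\to Y$ is an isomorphism. Similarly,
an algebra map $A\to T$ is \emph{of effective descent} if
$T\ot_A\bullet:{}_A\cM\to{}_T\cM$ is comonadic. By Beck's theorem, a faithful
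exact left adjoint between abelian categories is comonadic.

The next lemma is a form of the structure theorem for Hopf modules, cf.\
\cite{BLV}.

\begin{lemma}\label{lem.hopfmod}
If $\cC$ is regular, then $R:{}_A\cM\to{}_\cC(\CM)$ is an equivalence, and $\cC$
is of effective descent in $\CM$.
\end{lemma}
\begin{proof}
Module morphisms $\cC\to R(X')$ correspond to comodule maps $A\to R(X')$, hence
to $A$-linear maps $A\to X'$. Since $R$ preserves colimits, it follows that $R$
is fully faithful. Every object of ${}_\cC(\CM)$ is a cokernel of a morphism
between free modules, and $\cC\odot M\cong R(M)$. So $R$ is an equivalence. It
identifies $\cC\odot\bullet$ with the forgetful functor $\CM\to{}_A\cM$, which
is comonadic.
\end{proof}

\section{Monoidal equivalences and bi-Galois objects}\label{sec.class}

Without flatness, a cotensor product of modules need not inherit a coaction. We
therefore form it in the category of comodules.

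\begin{definition}
A \emph{$\cD$-$\cC$ bicomodule algebra} is an algebra $T$ which is a left
$\cD$-comodule algebra with unit $\beta:B\to T$, a right $\cC$-comodule algebra
with unit $\alpha:A\to T$ and coaction $\varrho(u)=u\su0\ot u\su1$, and a
$\cD$-$\cC$ bicomodule. It is a \emph{bi-Galois object} if both maps
\begin{align*}
\can_\cC&:T\ot_BT\to T\ot_A\cC,& u\ot v&\mapsto uv\su0\ot v\su1,\\
\can_\cD&:T\ot_AT\to\cD\ot_BT,& u\ot v&\mapsto u\su{-1}\ot u\su0v,
\end{align*}
are bijective.
\end{definition}

In a bicomodule algebra, $\alpha(A)$ commutes with $\beta(B)$, since right
multiplication by $\alpha(a)$ is $\cD$-colinear. There is a functor
$$
K=T\ot_A\bullet:{}_A\cM\to{}_T(\DM).
$$
For $M\in\CM$ we have the morphisms of $\cD$-comodules
\begin{equation}\label{eq.pair}
\varrho\ot M,\ T\ot\lambda_M:\ T\ot_AM\rightrightarrows T\ot_A\cC\ot_AM .
\end{equation}
The elements on which they agree commute with $A$ \cite[Section~2]{BB}. Hence,
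for $u\ot m\in T\ot_AM$ and $\sum u'\ot m'\in T\Box_\cC M'$, there is a
well-defined product
$$
(u\ot m)*\Big(\sum u'\ot m'\Big):=\sum uu'\ot(m\ot m')\in T\ot_A(M\odot M').
$$

\begin{definition}\label{def.induce}
A bicomodule algebra $T$ \emph{induces} a monoidal functor
$(F,\xi,\xi_0):\CM\to\DM$ if there is a natural morphism
$j_M:F(M)\to T\ot_AM$, which is an equaliser of \eqref{eq.pair} in $\DM$, such
that
\begin{equation}\label{eq.mon}
j_{M\odot M'}\big(\xi(x\ot x')\big)=j_M(x)*j_{M'}(x'),\qquad j_A\circ\xi_0=\beta .
\end{equation}
In this case we put
$$
\gamma_M:T\ot_BF(M)\to T\ot_AM,\qquad u\ot x\mapsto u\,j_M(x).
$$
\end{definition}

The induced functor is unique up to a monoidal isomorphism. If $\cD$ is a flat
right $B$-module, or under the purity condition of
\cite[Remark~4.7(iii)]{BB}, it is the usual functor $T\Box_\cC\,\bullet$ with
the monoidal structure of \cite[Theorem~5.4]{BB}.

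\begin{remark}\label{rem.earlier}
Recovering $T$ as $F(\cC)$ is Ulbrich's idea \cite{Ulb}. For cotensor functors
over bialgebroids, the algebra structure and the bijectivity of $\can_\cC$ are
obtained in \cite[Theorems~5.4 and~5.6]{BB}. The main further points in
Theorem~\ref{thm.main} are the bijectivity of $\can_\cD$ and the descent
conditions. No Hopf condition is imposed on $\cD$. We do not know whether a
$\times_A$-Hopf algebra which is not flat as a left $A$-module can fail to be
regular.
\end{remark}

\begin{theorem}\label{thm.main}
Let $\cC$ be a right $A$-bialgebroid and $\cD$ a left $B$-bialgebroid.
\begin{enumerate}
\item Every monoidal equivalence $F:\CM\to\DM$ is induced by a bicomodule
algebra $T$. It is unique up to an isomorphism, and $T\cong F(\cC)$.
\item If $\cC$ is a $\times_A$-Hopf algebra, then $T$ in part \textup{(1)} is an
$A$-$B$ torsor. It is a bi-Galois object if and only if $\cC$ is regular.
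\item A bi-Galois object $T$ induces a monoidal equivalence if and only if
\begin{enumerate}
\item $\alpha:A\to T$ is of effective descent, and
\item $T$ is of effective descent in $\DM$.
\end{enumerate}
\end{enumerate}
In particular, if $\cC$ is regular, then $F\mapsto F(\cC)$ is a bijection from
the isomorphism classes of monoidal equivalences $\CM\to\DM$ to the isomorphism
classes of bi-Galois objects satisfying \textup{(a)} and \textup{(b)}.
\end{theorem}

\begin{proof}
Let $F$ be a monoidal equivalence. The existence claim in part (1) is contained
in the following lemma.

\begin{lemma}\label{lem.T}
$T:=F(\cC)$ is a bicomodule algebra which induces $F$. Moreover $FR\cong K$, and
under this isomorphism
\begin{equation}\label{eq.gamma}
\gamma_M=F(\theta_M)\circ\xi_{\cC,M}.
\end{equation}
\end{lemma}
\begin{proof}
Since $F$ is monoidal, $T$ is an algebra in $\DM$ with unit
$\beta=F(t)\circ\xi_0$, and $FR$ takes values in ${}_T(\DM)$. For an element $x$
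of a left $A$-module $X$, let $r_x:\cC\to R(X)$ be the morphism
$c\mapsto c\ot x$ of ${}_\cC(\CM)$. The maps $F(r_a)$, for $a\in A$, form a right
$A$-action on $T$ by $T$-linear and $\cD$-colinear maps. So this action is right
multiplication through an algebra map $\alpha(a):=F(r_a)(1)$. The natural morphism
$$
T\ot_AX\to FR(X),\qquad u\ot x\mapsto F(r_x)(u),
$$
is bijective for $X=A$. Both sides preserve colimits, so it is bijective for all
$X$. We treat it as an identity.

Put $j_M:=F(\lambda_M)$ and $\varrho:=j_\cC$. From
$(\Delta\ot X)\circ r_x=R(r_x)\circ\Delta$ we get
$F(\Delta\ot X)=\varrho\ot X$. Applying $F$ to the coring axioms shows that
$\varrho$ is a right $\cC$-coaction. It is a morphism in $\DM$, so $T$ is a
bicomodule. Applying $F$ to \eqref{eq.fork} shows that $j_M$ is an equaliser of
\eqref{eq.pair} in $\DM$. Formula \eqref{eq.gamma} holds because $\theta_M$ is
$\cC\odot\lambda_M$ followed by the action of $\cC$ on $R(M)$.

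The coaction of $A$ is $t$, so $j_A\circ\xi_0=\beta$. For the other identity in
\eqref{eq.mon}, consider
\begin{gather*}
\vartheta:R(M)\odot M'\to R(M\odot M'),\\
(c\ot m)\ot m'\mapsto cm'^{[-1]}\ot(m\ot m'^{[0]}).
\end{gather*}
It is well defined by \eqref{eq.tak}. For $m\in M$,
$$
\vartheta\circ(r_m\odot M')=R(m\ot\bullet)\circ\theta_{M'} .
$$
Hence $\vartheta$ is colinear and, by \eqref{eq.gamma}, $F(\vartheta)\circ\xi$
takes $(u\ot m)\ot x'$ to $(u\ot m)*j_{M'}(x')$. Now \eqref{eq.mon} follows from
$\lambda_{M\odot M'}=\vartheta\circ(\lambda_M\odot M')$.

By \eqref{eq.mon} and the naturality of $j$ with respect to the unit and the
product of $\cC$,
$$
\varrho(1)=1\ot1,\qquad \varrho(uv)=u\su0v\su0\ot u\su1v\su1 .
$$
In particular $\varrho(\alpha(a)u)=u\su0\ot s(a)u\su1$. Applying the counit, we
see that the canonical left $A$-action on the comodule $T$ is multiplication
through $\alpha$. Thus $T$ is a right $\cC$-comodule algebra.
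\end{proof}

Suppose that $T'$ also induces $F$. For $M=\cC$, the pair \eqref{eq.pair} for
$T'$ has the split equaliser $\varrho':T'\to T'\ot_A\cC$ in $\DM$. This gives an
isomorphism $T'\cong F(\cC)$ of $\cD$-comodules. It respects the right
$A$-actions and the $\cC$-coactions by the naturality of $j$ with respect to
$r_a$ and $\Delta$. It respects the products and units by \eqref{eq.mon}. This
proves part (1).

Since $\gamma_\cC=\can_\cC$, formula \eqref{eq.gamma} shows that $\can_\cC$ is
bijective if $\cC$ is a $\times_A$-Hopf algebra. Then
$u\mapsto u\su0\ot\can_\cC^{-1}(1\ot u\su1)$ is an $A$-$B$ torsor structure on
$T$. This is checked in \cite[Lemma~3.5 and the proof of Theorem~5.2]{BB}, by
computations which need only the bijectivity of $\can_\cC$. By
\eqref{eq.gamma} again, $\cC$ is regular if and only if all $\gamma_M$ are
bijective. So the next lemma completes part (2).

\begin{lemma}\label{lem.yoneda}
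The maps $\gamma_M$ are bijective for all $M\in\CM$ if and only if $\can_\cD$ is
bijective.
\end{lemma}
\begin{proof}
For a left $T$-module $Z$, consider the $\cD$-colinear map
$$
\nu_Z=\can_\cD\ot_TZ:T\ot_AZ\to\cD\ot_BZ,\qquad u\ot z\mapsto u\su{-1}\ot u\su0z .
$$
Since $F$ is fully faithful, there are bijections
\begin{align*}
\Hom_T(T\ot_AM,Z)&\cong\Hom^\cC(M,R(Z))\cong\Hom^\cD(F(M),T\ot_AZ),\\
\Hom_T(T\ot_BF(M),Z)&\cong\Hom_B(F(M),Z)\cong\Hom^\cD(F(M),\cD\ot_BZ).
\end{align*}
The first line takes the $T$-linear extension $\tilde f$ of an $A$-linear map
$f:M\to Z$ to $(T\ot f)\circ j_M$. The composite of $\nu_Z$ with the counit of
$\cD$ is the action $T\ot_AZ\to Z$. Hence the second line takes
$\tilde f\circ\gamma_M$ to $\nu_Z\circ(T\ot f)\circ j_M$. In other words,
$\Hom_T(\gamma_M,Z)$ is identified with $\Hom^\cD(F(M),\nu_Z)$. Every
$\cD$-comodule is isomorphic to some $F(M)$. By the Yoneda lemma, all $\gamma_M$
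are therefore bijective if and only if all $\nu_Z$ are. The latter is equivalent
to the bijectivity of $\nu_T=\can_\cD$.
\end{proof}

We turn to part (3). Let $T$ be a bi-Galois object. The objects of ${}_T(\DM)$
are the left comodules of the $T$-coring $\cD\ot_BT$, and $\can_\cD$ is a coring
isomorphism from the Sweedler coring $T\ot_AT$ onto it. This identifies $K$ with
the comparison functor of $T\ot_A\bullet:{}_A\cM\to{}_T\cM$. So (a) says that
$K$ is an equivalence.

If $T$ induces a monoidal equivalence $F$, then $\cC$ is regular by
Lemma~\ref{lem.yoneda} and \eqref{eq.gamma}. Transporting
Lemma~\ref{lem.hopfmod} along $F$ gives (a) and (b).

Conversely, assume (a) and (b). The maps
$$
\can_\cC\ot_AX:T\ot_BK(X)\to K(\cC\ot_AX)
$$
are isomorphisms in ${}_T(\DM)$. They are compatible with the comonad
structures of $T\ot_B\bullet$ and $\cC\ot_A\bullet$, because $\varrho$ is
coassociative and counital. Thus $K$ lifts to an equivalence from $\CM$ to the
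category of coalgebras of $T\ot_B\bullet$. It takes $M$ to $T\ot_AM$, with
$\delta=(\can_\cC^{-1}\ot M)\circ(T\ot\lambda_M)$. Composing with the inverse of
the comparison functor in (b), we obtain an equivalence $F:\CM\to\DM$. The map
$\can_\cC\ot M$ turns the pair $(1\ot\bullet,\delta)$ into \eqref{eq.pair}.
Therefore $F(M)$ is the equaliser of \eqref{eq.pair} in $\DM$, and $\gamma_M$ is
bijective.

It remains to make $F$ monoidal. The map
$$
g:(T\ot_AM)\ot_BF(M')\to T\ot_A(M\odot M'),\qquad y\ot x'\mapsto y*j_{M'}(x'),
$$
is $\gamma_{M'}\ot_AM$ up to a reordering of the factors. Here $A$ acts on
$T\ot_BF(M')$ by right multiplication in $T$. So $g$ is an isomorphism of
$\cD$-comodules. Since $\varrho$ is multiplicative and unital, the maps
$g\circ(j_M\ot F(M'))$ and $\beta$ equalise the relevant pairs \eqref{eq.pair},
as in \cite[Theorem~5.4(1)]{BB}. Hence \eqref{eq.mon} defines natural morphisms
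$\xi$ and $\xi_0$ in $\DM$. They are coherent, because $*$ is associative and
unital and the $j_M$ are monomorphisms in $\DM$. Finally,
$$
\gamma_{M\odot M'}\circ(T\ot\xi)=g\circ(\gamma_M\ot F(M')),\qquad
\gamma_A\circ(T\ot\xi_0)=\mathrm{id}_T .
$$
So $T\ot_B\xi$ and $T\ot_B\xi_0$ are bijective. By (b), $\xi$ and $\xi_0$ are
isomorphisms.
\end{proof}

\section{Equivalences induced by faithfully flat bi-Galois objects}
\label{sec.flat}

For flat Hopf algebras, the bi-Galois objects which occur in
\cite[Corollary~5.7]{Sch:big} are singled out by faithful flatness over $k$.
Over two base algebras there are four module structures to consider, and
\cite{BB} and \cite{HS} impose conditions on different sets of them. In this
section we find out which of these conditions an equivalence enforces.

\begin{corollary}\label{cor.flat}
Let $\cC$ be a flat right $A$-module and $\cD$ a flat right $B$-module. A
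bi-Galois object $T$ induces a monoidal equivalence if and only if $T$ is a
faithfully flat right $A$-module and $T\ot_B\bullet$ is faithful and exact on
$\DM$. In this case $\alpha$ and $\beta$ are isomorphisms onto ${}^{co\cD}T$ and
$T^{co\cC}$, respectively.
\end{corollary}
\begin{proof}
Both comodule categories are abelian, with exact forgetful functors. The
conditions are sufficient by Beck's theorem and Theorem~\ref{thm.main}(3). If
$T$ induces an equivalence $F$, then $T\ot_A\bullet\cong FR$ is faithful and
exact. Hence so is $T\ot_BF(\bullet)\cong T\ot_A\bullet$ on $\CM$. Furthermore,
$T^{co\cC}=T\Box_\cC A=F(A)\cong B$. An element $u$ is $\cD$-coinvariant if and
only if $u\ot1=1\ot u$ in $T\ot_AT$. By faithful flatness, this means that
$u\in\alpha(A)$.
\end{proof}

\begin{remark}\label{rem.ii}
Let $T$ be a faithfully flat torsor which is also a faithfully flat right
$B$-module. This is property (ii) in \cite[Remark~4.7]{BB}. Property (iv) there
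adds that $\cD$ is a flat right $B$-module. It implies the purity condition
(iii), which implies that $T$ induces an equivalence $F$. These implications can
be reversed. Indeed, $\cC$ is a flat right $A$-module by \cite[Lemma~4.5]{BB}.
So the bijectivity of the $\gamma_M$ shows that the composite of $F$ with the
forgetful functor to ${}_B\cM$ is exact. Composing it with its right adjoint, we
see that $\cD\ot_B\bullet$ is left exact. We do not know whether (ii) alone
implies (iv) for every $A$. It does if $A=k$ is a field, by
Theorem~\ref{thm.inj}.
\end{remark}

Regularity of $\cD^{op}$ restores the symmetry between $A$ and $B$.

\begin{theorem}\label{thm.two}
Let $\cC$ and $\cD^{op}$ be regular. Assume that $\cC$ is a flat right
$A$-module and $\cD$ is a flat right $B$-module. Then
$T\mapsto T\Box_\cC\,\bullet$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item[(i)] bi-Galois objects which are faithfully flat as right $A$-modules and
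as right $B$-modules;
\item[(ii)] monoidal equivalences $\CM\to\DM$.
\end{enumerate}
Such a $T$ is a faithfully flat left $A$-module if and only if $\cC$ is
faithfully flat for left multiplication by $s(A)$. It is a faithfully flat left
$B$-module if and only if $\cD$ is faithfully flat for right multiplication by
$t(B)$.
\end{theorem}
\begin{proof}
For a bi-Galois object $T$, consider the bijection
$$
\phi_T^{-1}\circ\can_\cD:T\ot_AT\to T\ot_B\cD .
$$
By \eqref{eq.tak}, it turns right multiplication by $b$ in the second factor $T$
into left multiplication by $t(b)$ in $\cD$. It turns left multiplication by $b$
in that factor into right multiplication by $t(b)$. For a left $B$-module $N$
and a right $B$-module $X$, it therefore gives natural bijections
\begin{align}
T\ot_A(T\ot_BN)&\cong T\ot_B(\cD\ot_BN),\label{eq.r}\\
T\ot_A(X\ot_BT)&\cong T\ot_B(\cD\ot_{B^{op}}X).\label{eq.l}
\end{align}
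The functor $\cD\ot_B\bullet:{}_B\cM\to\DM$ is exact. It is faithful, since
$n\mapsto1\ot n$ is split by the counit. If $T$ induces an equivalence, then by
Corollary~\ref{cor.flat} the right hand side of \eqref{eq.r} is faithful and
exact in $N$, and $T$ is a faithfully flat right $A$-module. Hence $T$ is a
faithfully flat right $B$-module. Conversely, an object in (i) satisfies the
conditions of Corollary~\ref{cor.flat}. Together with Theorem~\ref{thm.main},
this establishes the bijection.

The claim about the left $B$-module $T$ now follows from \eqref{eq.l}. Finally,
$\can_\cC(u\ot\alpha(a)v)=uv\su0\ot s(a)v\su1$. So for right $A$-modules $X$
there is a natural bijection
$$
T\ot_B(X\ot_AT)\cong T\ot_A(X\ot_A\cC),
$$
where $X\ot_A\cC$ is formed with left multiplication by $s(A)$. This proves the
claim about the left $A$-module $T$.
\end{proof}

In particular, if $\cD$ in Theorem~\ref{thm.two} is faithfully flat for right
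multiplication by $t(B)$, then the converse of \cite[Theorem~5.7]{BB} holds as
it stands.

We now pass to the setting of \cite{HS}, where $k$ is a field and both
bialgebroids are left ones. A \emph{Hopf algebroid} is a left bialgebroid $\cL$
for which both $l\ot l'\mapsto l\sw1\ot l\sw2l'$ and
$l\ot l'\mapsto l\sw1l'\ot l\sw2$ are bijective on the appropriate tensor
products. Equivalently, $\cL^{op}$ and $\cL^{op,cop}$ both have a bijective
Galois map $\theta$. Let $\cH$ and $\cL$ be Hopf algebroids over $A$ and $B$. An
\emph{$\cL$-$\cH$ biGalois extension} is a left $\cL$-comodule algebra and right
$\cH$-comodule algebra $P$, which is a bicomodule with coinvariants
${}^{co\cL}P=A^{op}$ and $P^{co\cH}=B$, such that the maps
\begin{align}
P\ot_{A^{op}}P&\to\cL\ot_BP,& p\ot q&\mapsto p\su{-1}\ot p\su0q,\label{eq.lcan}\\
P\ot_BP&\to P\ot_A\cH,& p\ot q&\mapsto p\su0q\ot p\su1,\label{eq.rcan}
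\end{align}
are bijective. In $P\ot_A\cH$, the right $A$-action on $P$ is left
multiplication by $A^{op}$.

We use the reversal of comodules of \cite{Che}, in the form given in
\cite[Section~3.1]{HS}. If the map \eqref{eq.phi} for a left $\cL$-comodule $N$
is bijective, then
$$
n\mapsto n^{(0)}\ot n^{(1)}:=\phi_N^{-1}(1\ot n)
$$
is a right $\cL$-coaction, that is, a left $\cL^{cop}$-coaction. This is an
isomorphism between the categories of regular left comodules of $\cL$ and of
$\cL^{cop}$. It preserves the underlying $B$-bimodules and reverses the order of
tensor products.

\begin{theorem}\label{thm.HS}
Let $\cH$ and $\cL$ be Hopf algebroids over $A$ and $B$, each of them flat for
left multiplication by the source map and by the target map. Then
$P\mapsto P\Box_\cH\,\bullet$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item[(i)] $\cL$-$\cH$ biGalois extensions which are faithfully flat as left
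$A^{op}$-modules and as left $B$-modules;
\item[(ii)] monoidal equivalences ${}^\cH\!\cM\to{}^\cL\!\cM$.
\end{enumerate}
Such a $P$ is a faithfully flat right $A^{op}$-module if and only if $\cH$ is
faithfully flat for right multiplication by $t(A)$. It is a faithfully flat
right $B$-module if and only if $\cL$ is faithfully flat for right
multiplication by $s(B)$.
\end{theorem}
\begin{proof}
Take the right $A$-bialgebroid $\cC=\cH^{op}$ and the left $B^{op}$-bialgebroid
$\cD=\cL^{cop}$. By Lemma~\ref{lem.reg}, $\cC$, $\cD^{op}$ and $\cL^{op}$ are
regular. So Theorem~\ref{thm.two} applies to $\cC$ and $\cD$, and reversal is an
isomorphism of categories $\Sigma:{}^\cL\!\cM\to\DM$. Both $\Sigma$ and the
identity ${}^\cH\!\cM\to\CM$ reverse tensor products. Hence $F\mapsto\Sigma F$
identifies the equivalences in (ii) with the monoidal equivalences $\CM\to\DM$.

Likewise $P\mapsto T:=\Sigma(P)$, with the opposite multiplication, identifies
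$\cL$-$\cH$ bicomodule algebras with $\cD$-$\cC$ bicomodule algebras. Since
$\Sigma$ preserves colimits, $\Sigma(P\ot_AX)=T\ot_AX$ for all left $A$-modules
$X$. So the cotensor functors, with their monoidal structures, correspond to
each other. Up to the flip of the factors, $\can_\cC$ is \eqref{eq.rcan} and
$\can_\cD$ is
$$
P\ot_{A^{op}}P\to P\ot_B\cL,\qquad p\ot q\mapsto pq^{(0)}\ot q^{(1)} .
$$
The $\cL$-coaction is multiplicative and $\phi_P(q^{(0)}\ot q^{(1)})=1\ot q$.
Thus the composite of this map with the bijection $\phi_P$ is \eqref{eq.lcan}.
Reversal does not change the coinvariants, and these are given by
Corollary~\ref{cor.flat}. All the claims are now those of
Theorem~\ref{thm.two}.
\end{proof}

Theorem~\ref{thm.HS} proves the conjecture announced in the introduction of
\cite{HS}. This includes the reading in which biGalois extensions are required
to be faithfully flat on all four sides, as in \cite[Section~2.3]{HS2}. The
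conjecture then holds under the two right faithful flatness conditions in the
theorem, and no such extension exists without them.

\section{Torsors over Hopf algebras with non-bijective antipode}\label{sec.hopf}

In this section $k$ is a field, $A=k$, and $\cC=H$ is a Hopf algebra with
antipode $S$. Faithfully flat $k$-$B$ torsors are then the left faithfully flat
right Hopf-Galois extensions $B\subseteq T$. If $S$ is bijective, Schneider's
theorem says that such a $T$ is an injective $H$-comodule and a faithfully flat
right $B$-module \cite[Theorem~I]{Schn}. We show that, in general, injectivity
is the condition which governs the equivalence, and that it differs from both
faithful flatness conditions.

Recall from \cite[28.19(2)]{BW} that, for a right $H$-comodule algebra $T$ with
coinvariants $B$, the following assertions are equivalent: $B\subseteq T$ is a
left faithfully flat $H$-Galois extension; $T$ is a projective generator of the
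category $\cM^H_T$ of relative Hopf modules; $(\bullet)^{coH}:\cM^H_T\to\cM_B$
is an equivalence. In this case
$$
\Phi:\cM^H\to\cM_B,\qquad \Phi(W)=(W\ot T)^{coH},
$$
is exact and preserves direct sums. By \cite[Theorems~3.4, 5.2 and
Lemma~5.3]{BB}, $T$ is a bi-Galois object for the left $\times_B$-Hopf algebra
$\cD=\Phi(T)$. The $B$-bimodule structure of the coring $\cD\subseteq T\ot T$ is
given by the outer multiplications.

\begin{theorem}\label{thm.inj}
Let $B\subseteq T$ be a left faithfully flat right $H$-Galois extension.
\begin{enumerate}
\item If there is any monoidal equivalence $\HM\to\DM$, then $\cD$ is a flat
right $B$-module.
\item $T$ induces a monoidal equivalence if and only if it is an injective
$H$-comodule. This holds if $T$ is a faithfully flat right $B$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $U:\HM\to{}_B\cM_B$ be the composite of the equivalence with the
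forgetful functor. It is monoidal and preserves colimits. By means of $S$, the
linear dual $W^\vee$ of a finite-dimensional comodule $W$ is a one-sided dual in
$\HM$. Hence $U(W)\cong\Hom_B(U(W^\vee),B)$ naturally in $W$, the homomorphisms
being taken on one fixed side. If $W\to W'$ is injective, then
$U(W'^\vee)\to U(W^\vee)$ is surjective, so $U(W)\to U(W')$ is injective.
Passing to filtered colimits, $U$ preserves all injections. The functor
$\cD\ot_B\bullet$ is the composite of $U$ with a right adjoint
${}_B\cM\to\HM$, so it preserves injections too.

(2) If $T$ induces an equivalence, then by (1) the functor $T\Box_H\,\bullet$ is
exact. If $T$ is a faithfully flat right $B$-module, it is exact because
$T\ot_B(T\Box_HW)\cong T\ot W$. A coflat comodule over a field is injective
\cite{Tak:formal}.

Conversely, let $T$ be injective. By Doi's theorem \cite{Doi}, every object of
$\cM^H_T$ is an injective comodule. So
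$\Hom^H_T(W\ot T,\bullet)\cong\Hom^H(W,\bullet)$ is exact on $\cM^H_T$. Thus
$\Phi(W)$ is a projective right $B$-module for every comodule $W$. In particular
$\cD$ is projective, and $\Phi$ takes short exact sequences to split ones. For
any left $B$-module $N$,
$$
X\ot_B\cD\ot_BN\cong\Phi(X\ot_BT)\ot_BN
$$
is therefore exact in $X\in\cM_B$. So $\cD\ot_BN$ is a flat left $B$-module. A
$\cD$-comodule $N$ is a direct summand of $\cD\ot_BN$ as a left $B$-module,
hence it is flat as well. It follows that $T\ot_B\bullet$ is exact on $\DM$, and
that $N\to T\ot_BN$ is injective. Now apply Corollary~\ref{cor.flat}.
\end{proof}

For a right $H$-module $L$ and a right $H$-comodule $W$, put
$$
\psi_W:L\ot W\to W\ot L,\qquad \ell\ot w\mapsto w\sw0\ot\ell w\sw1 .
$$
Both examples rest on the following proposition, which is proven in the
appendix. The matrix units of $M_2(k)$ are denoted by $e_{ij}$.

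\begin{proposition}\label{prop.H}
Let $k$ have characteristic zero. There is a Hopf algebra $H$, generated as an
algebra by the coefficients of finite-dimensional right comodules
$V_0,V_1,\dots$, and a two-dimensional right comodule $V$ with coefficient
matrix $(v_{ij})$, with the following properties.
\begin{enumerate}
\item There is an algebra map $H\to M_2(k)$ with
$v_{ij}\mapsto e_{ji}-2\delta_{ij}$.
\item There is an infinite-dimensional right $H$-module $L$ for which all
$\psi_{V_r}$ are injective, while $\psi_V$ is not.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm.ex1}
Over any field of characteristic zero, there is a faithfully flat $k$-$B$ torsor
$T$, with $B$ commutative of dimension three, which induces a monoidal
equivalence $\HM\to\DM$ and is not a flat right $B$-module. This equivalence is
not induced by any torsor satisfying the hypotheses of
\cite[Theorem~5.7]{BB}.
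\end{theorem}
\begin{proof}
Let $J=k^2$, with basis $e_1,e_2$, be the left $H$-module given by
Proposition~\ref{prop.H}(1). Then $B=k\oplus J$, with $J^2=0$, is an $H$-module
algebra. The smash product $T=B\#H$ is an $H$-Galois extension of $B$. It is a
free left $B$-module and a cofree comodule. By Theorem~\ref{thm.inj}, it induces
a monoidal equivalence.

Consider $y=\sum_i(1\#v_{i1})\ot e_i\in T\ot_BJ$. The elements $v_{11}$ and
$v_{21}$ act on $J$ by $e_{11}-2$ and $e_{12}$, so they are linearly
independent. Thus the image of $y$ in $(T/(J\#H))\ot_BJ=H\ot J$ is non-zero. On
the other hand, $\sum_iv_{il}\cdot e_i=2e_l-2e_l=0$. So multiplication
$T\ot_BJ\to T$ takes $y$ to
$$
\sum_{i,l}v_{il}\cdot e_i\,\#\,v_{l1}=0 .
$$
Hence $T$ is not a flat right $B$-module. The last claim follows from the
uniqueness in Theorem~\ref{thm.main}(1).
\end{proof}

The algebra in the second example is an internal endomorphism algebra in a
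module category, in the sense of \cite{Ost}. We describe it directly.

\begin{theorem}\label{thm.ex2}
Over any field of characteristic zero, there is a left faithfully flat right
$H$-Galois extension $B\subseteq T$, that is, a faithfully flat $k$-$B$ torsor,
such that $\cD$ is not a flat right $B$-module. Consequently $\HM$ and $\DM$ are
not monoidally equivalent, $T$ is not an injective $H$-comodule, and $T$ is not
a faithfully flat right $B$-module.
\end{theorem}
\begin{proof}
Take $H$ and $L$ as in Proposition~\ref{prop.H}, and put $\kappa=\dim L$. By a
\emph{representation} we mean a vector space $X=X_0\oplus X_1$ with a linear
\emph{structure map} $L\ot X_0\to X_1$. The action of $\ell\in L$, extended by
zero on $X_1$, is denoted by $\mu(\ell)$. Morphisms preserve the decomposition
and commute with all $\mu(\ell)$. The representations with $(X_0,X_1)=(k,L)$ and
$(0,k)$ are projective generators. A representation with an injective structure
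map is a direct sum of copies of these two. Let $\Omega$ be the direct sum of
$\kappa$ copies of each. Every representation of dimension at most $\kappa$ is a
quotient of $\Omega$. If its structure map is injective, it is a direct summand
of $\Omega$.

For a finite-dimensional right comodule $W$, make $W\ot\Omega$ a representation
by
$$
\mu(\ell)(w\ot\omega)=w\sw0\ot\mu(\ell w\sw1)\omega .
$$
Its structure map is injective if and only if $\psi_W$ is. Call such a $W$
\emph{good}. Subcomodules and finite direct sums of good comodules are good. So
are tensor products, since
$\psi_{W\ot W'}=(W\ot\psi_{W'})\circ(\psi_W\ot W')$. The coefficients of the good
comodules $V_r$ generate $H$. So every finite-dimensional comodule is a
subquotient of a finite direct sum of tensor products of the $V_r$, hence a
quotient of a good comodule.

Let $\cE=\End_k(\Omega_0)\times\End_k(\Omega_1)\subseteq\End_k(\Omega)$. Define
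$T$ as the set of those $\sum f\ot h\in\cE\ot H$ for which
$$
\sum\mu(\ell)f\ot h=\sum f\mu(\ell h\sw1)\ot h\sw2,\qquad\text{for all }\ell\in L.
$$
This is a subalgebra, because $L$ is a right module. It is a subcomodule for
$\cE\ot\Delta$, being an intersection of kernels of colinear maps. Its algebra
of coinvariants $B$ is the endomorphism algebra of the representation $\Omega$.

Let $W$ be finite-dimensional. A morphism $b:W\ot\Omega\to\Omega$ is a linear
map $w\mapsto b_w\in\cE$ such that
$\mu(\ell)b_w=b_{w\sw0}\mu(\ell w\sw1)$. It yields elements
$$
\hat b(w):=b_{w\sw0}\ot w\sw1\in T .
$$
A morphism $a:\Omega\to W\ot\Omega$ is an element $\sum w\ot f$ of $W\ot\cE$ such
that $\sum w\ot f\mu(\ell)=\sum w\sw0\ot\mu(\ell w\sw1)f$. Apply the coaction
twice to the first factor of this identity, and replace $\ell$ by
$\ell S(w\sw2)$. The result is
$$
\sum w\sw0\ot w\sw1\ot f\mu(\ell S(w\sw2))=\sum w\sw0\ot w\sw1\ot\mu(\ell)f .
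$$
Hence
$$
\hat a:=\sum w\sw0\ot f\ot S(w\sw1)
$$
belongs to $W\ot T$. It is coinvariant, and the map $a\mapsto\hat a\in\Phi(W)$ is
injective and right $B$-linear.

\begin{lemma}
$T$ is a projective generator of $\cM^H_T$.
\end{lemma}
\begin{proof}
Let $p:M\to T$ be an epimorphism in $\cM^H_T$. A preimage of $1$ generates a
finite-dimensional subcomodule $W$, and $p$ restricts to a colinear surjection
$\pi:W\to k$. Since $\Omega$ is projective, $\pi\ot\Omega$ has a section $a$.
Then $(\pi\ot T)(\hat a)=1$. So the image of $\hat a$ under the action
$W\ot T\to M$ is a coinvariant preimage of $1$, and $p$ splits. Thus $T$ is
projective.

If $W$ is good, choose morphisms $a=\sum w'\ot f:\Omega\to W\ot\Omega$ and
$b:W\ot\Omega\to\Omega$ with $ab=\mathrm{id}$. That is,
$\sum w'\ot fb_w=w\ot1$ for all $w\in W$. Then
$$
\hat a\,\hat b(w)=\sum w'\sw0\ot fb_{w\sw0}\ot S(w'\sw1)w\sw1
=w\sw0\ot1\ot S(w\sw1)w\sw2=w\ot1_T .
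$$
So $W\ot T$ is generated by the coinvariant element $\hat a$, and is a quotient
of $T$. Every relative Hopf module is a quotient of a direct sum of modules
$W\ot T$ with $W$ good. Thus $T$ is a generator.
\end{proof}

It follows that $B\subseteq T$ is a left faithfully flat $H$-Galois extension.
Let $e\in\cE$ be the projection onto a direct summand of $\Omega$ of type
$(0,k)$. Then $\mu(\ell)e=0=e\mu(\ell)$, so $e\ot H\subseteq T$. Since $V$ embeds
in $H\oplus H$, it embeds in $T\oplus T$. Hence $\Phi(V)$ is a right
$B$-submodule of $\cD\oplus\cD$.

The comodule $V$ is not good. So the structure map of $V\ot\Omega$ annihilates
an element $\sum\ell_i\ot y_i$, with linearly independent $\ell_i$ and
$y_1\neq0$. The structure map of $\Omega$ is injective, so every morphism
$V\ot\Omega\to\Omega$ annihilates $y_1$. Choose an epimorphism
$x:\Omega\to V\ot\Omega$, and $r\in B$ whose image is $\ker x$. Since $\Omega$ is
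projective, we can also choose $q\in B$ such that the image of $xq$ is the
subrepresentation generated by $y_1$. Then $\hat xr=0$ and $\hat xq\neq0$.

Suppose that $\cD$ is a flat right $B$-module. By the equational criterion for
flatness, $\hat x=\sum d_ir_i$ for some $d_i\in\cD\oplus\cD$ and $r_i\in B$ with
$r_ir=0$. Each $r_i$ vanishes on $\ker x$, so $r_i=g_ix$ for a morphism
$g_i:V\ot\Omega\to\Omega$. Thus $r_iq=g_ixq=0$. This gives $\hat xq=0$, a
contradiction. The remaining claims follow from Theorem~\ref{thm.inj}.
\end{proof}

\appendix
\section{Modules of a free Hopf algebra}

We prove Proposition~\ref{prop.H}. For a square matrix $w$ over an algebra
$\Lambda$, write $w^{\mathsf t}$ for its transpose, the entries being left
unchanged. If $w$ is invertible, put $\sigma(w)=(w^{-1})^{\mathsf t}$. Call $w$
\emph{admissible} if all iterates $\sigma^r(w)$ exist. Admissibility is
preserved by algebra maps, and over a product of algebras it can be checked in
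each factor. A block triangular matrix with admissible diagonal blocks is
admissible, and its iterates are alternately upper and lower block triangular.

Let $H$ be Takeuchi's free Hopf algebra \cite{Tak:free} on the coalgebra of
upper block triangular $4\times4$ matrices with $2\times2$ blocks. As an
algebra, $H$ is generated by the entries of matrices $u_0,u_1,\dots$, upper
block triangular for even indices and lower block triangular for odd ones,
subject to $u_{r+1}^{\mathsf t}=u_r^{-1}$. Each $u_r$ is the coefficient matrix
of a right comodule $V_r$, with coaction $e_j\mapsto\sum_ie_i\ot(u_r)_{ij}$. Let
$V$ be the quotient of $V_0$ by the span of $e_1,e_2$. Its coefficient matrix
$(v_{ij})$ is the lower diagonal block of $u_0$. Every upper block triangular
matrix over $\Lambda$ with admissible diagonal blocks is the image of $u_0$
under an algebra map $H\to\Lambda$.

Our admissible matrix is Yang's $R$-matrix, and the computation below is its
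crossing relation. Let $\cO$ be the localisation of $k[z]$ at the maximal ideal
$(z+2)$. Define $2\times2$ matrices $\Pi$ and $Q=\Pi^{\mathsf t}$ over
$M_2(\cO)$ by $\Pi_{ij}=e_{ji}$. Then $\Pi^2=1$ and $Q^2=2Q$. For $y\in\cO$ such
that the denominators are units,
$$
\sigma(y+\Pi)=\frac{y-Q}{y^2-1},\qquad
\sigma(y-Q)=\frac{y-2+\Pi}{y(y-2)} .
$$
If $y=z-2m$ with $m\geq0$, the denominators are units, as $k$ has characteristic
zero. Hence $w:=z+\Pi$ is admissible. Its reduction modulo $z+2$ is $\Pi-2$.
Sending $u_0$ to the block diagonal matrix with blocks $1$ and $\Pi-2$ proves
part (1).

Let $M_2(\cO)$ act from the right on the row vectors $L_1=\cO^2$ and on
$L_2=L_1/(z+2)L_1$. The matrix $w^{\mathsf t}=z+Q$ then acts on $L_1^2$ and on
$L_2^2$. On the four-dimensional space $L_2^2$ it acts as $Q-2$, where $Q/2$ is
an idempotent of trace one. So its kernel there is a line, and it is not
surjective. Hence it is not surjective on $L_1^2$ either. It is injective on
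$L_1^2$, because
$$
(z+Q)(z+2-Q)=z(z+2).
$$

Put $L=L_1\oplus L_2$, and let $\Lambda$ be the algebra of linear endomorphisms
of $L$, written on the right. Let $w'\in M_2(\Lambda)$ act as $w$ on $L_1^2$ and
as the identity on $L_2^2$. Let $w''$ act as the identity on $L_1^2$ and as $w$
on $L_2^2$. Both matrices are admissible. On $L^2$, the map $w'^{\mathsf t}$ is
injective and not surjective, and $w''^{\mathsf t}$ has a one-dimensional
kernel. Choose $x\in M_2(\Lambda)$ such that $x^{\mathsf t}$ takes a non-zero
vector of this kernel outside the image of $w'^{\mathsf t}$. Make $L$ a right
$H$-module by
$$
u_0\mapsto\begin{pmatrix}w'&x\\0&w''\end{pmatrix}.
$$

For a comodule $W$ with $n\times n$ coefficient matrix $c$, the map $\psi_W$ is
right multiplication by $c^{\mathsf t}$ on $L^n$. So $\psi_V=w''^{\mathsf t}$ is
not injective. For $r\geq1$, the map $\psi_{V_r}$ is bijective, since
$u_r^{\mathsf t}=u_{r-1}^{-1}$. Finally,
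$$
\psi_{V_0}(\ell',\ell'')=(\ell'w'^{\mathsf t}+\ell''x^{\mathsf t},\
\ell''w''^{\mathsf t}),\qquad \ell',\ell''\in L^2 .
$$
If this is zero, then $\ell''=0$ by the choice of $x$, and hence $\ell'=0$. This
proves part (2).

\end{document}
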